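\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\newcommand{\Ok}{\mathcal{O}_K}
\newcommand{\TCM}{T_{\mathrm{CM}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Average Torsion on CM Elliptic Curves]{The Average Order of Torsion on CM Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\TCM(d)$ be the largest order of the torsion subgroup of an elliptic curve with complex multiplication over a number field of degree $d$. Bourdon, Clark, and Pollack showed that the mean of $\TCM(d)$ over $d\le x$ is $x/(\log x)^{1+o(1)}$, which leaves its order of magnitude undetermined.

We determine this order unconditionally. It is
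$V(x)(\log\log\log x)^{1+\theta}/(\log\log x)^{\theta}$, where $V(x)$ counts the values of Euler's function up to $x$ and $\theta=1.1337\ldots$. We also find the order of every higher moment, and of the number of degrees $d\le x$ with $\TCM(d)>d$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Merel \cite{merel}, the torsion subgroup of an elliptic curve over a number field is bounded in terms of the degree of the field. The dependence on the degree is best understood for curves with complex multiplication (CM), whose torsion points are governed by class field theory. Let $\TCM(d)$ denote the maximum of $\#E(F)_{\mathrm{tors}}$ as $F$ runs over the number fields of degree $d$ and $E$ runs over the CM elliptic curves defined over $F$.

This function is very irregular. Following work of Breuer \cite{breuer}, Clark and Pollack proved in \cite{cp1} and \cite{cp2} that
\[
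\limsup_{d\to\infty}\frac{\TCM(d)}{d\log\log d}=\frac{e^{\gamma}\pi}{\sqrt3}.
\]
On the other hand, Bourdon, Clark, and Pollack showed in \cite{bcp} that $\TCM(d)=6$ for a positive proportion of degrees, and that $\TCM(d)$ is bounded outside a set of arbitrarily small upper density. The latter statement was made quantitative by McNew, Pollack, and Pomerance \cite{mpp}. For the mean value, the best estimate of which we are aware is \cite[Theorem 1.2]{bcp}:
\begin{equation}\label{eq:bcp}
\frac1x\sum_{d\le x}\TCM(d)=\frac{x}{(\log x)^{1+o(1)}}.
\end{equation}

The right side of \eqref{eq:bcp} is familiar from a classical problem. A \emph{totient} is a value of Euler's function $\varphi$, and $V(x)$ denotes the number of totients up to $x$. Erd\H{o}s \cite{erdos} proved in 1935 that $V(x)=x/(\log x)^{1+o(1)}$. After a series of improvements, notably that of Maier and Pomerance \cite{mp}, the order of magnitude of $V(x)$ was found by Ford \cite{ford}, and an asymptotic formula has recently been announced in \cite{openai}. Ford also treats multiplicative functions $f$ for which $f(p)-p$ takes finitely many values \cite[Theorem 14]{ford}. These results do not determine the mean of $\TCM(d)$, since each CM field makes use of only half of the primes, and the field varies with $d$.

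Here we find the order of magnitude of the mean, which turns out to be smaller than $V(x)$. Write $\log_k$ for the $k$-fold iterated logarithm. Put
\[
a_j=(j+1)\log(j+1)-j\log j-1\qquad(j\ge1),
\]
let $\rho=0.54259\ldots$ be the root in $(0,1)$ of $\sum_{j\ge1}a_j\rho^j=1$, and define
\[
\theta=\frac{\log2}{\log(1/\rho)}=1.1337\ldots,\qquad
\Phi(x)=V(x)\left(\frac{\log_3x}{\log_2x}\right)^{\theta}.
\]
For $3\le Y\le\infty$, define $T_Y(d)$ in the same way as $\TCM(d)$, but allow only CM fields whose discriminant is at most $Y$ in absolute value. Thus $T_\infty=\TCM$.

\begin{thm1}
For all sufficiently large $x$, and uniformly for $3\le Y\le\infty$,
\[
\frac1x\sum_{d\le x}T_Y(d)\asymp\Phi(x)\min\{\log Y,\ \log_3x\}.
\]
In particular, the mean of $\TCM(d)$ over $d\le x$ has order $\Phi(x)\log_3x$. For each fixed real number $\alpha>1$,
\[
\sum_{d\le x}\TCM(d)^{\alpha}\asymp_\alpha x^{\alpha}\Phi(x).
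\]
\end{thm1}

Ford's theorem, recalled in Section 2 along with the constants $C=0.8178\ldots$ and $D=2.1769\ldots$, puts the mean in closed form. The higher moments allow us to count the degrees in which the torsion is large.

\begin{cor}
The mean of $\TCM(d)$ over $d\le x$ has order
\[
\frac{x}{\log x}\exp\Big\{C(\log_3x-\log_4x)^2+(D-\theta)\log_3x+\big(\theta+2C+\tfrac12-D\big)\log_4x\Big\}.
\]
\end{cor}

\begin{cor}
The number of $d\le x$ with $\TCM(d)>d$ has order $\Phi(x)$.
\end{cor}

One feature of Theorem 1 is that no finite set of CM fields accounts for a positive proportion of the mean, although a single field gives the right order for every higher moment. The shape of the answer may be explained as follows. A typical totient up to $x$ comes from an integer with about $L=2C(\log_3x-\log_4x)$ prime factors. The chance that they all split in a given quadratic field is $2^{-L}\asymp\Phi(x)/V(x)$. A field of class number $h$ enters the mean with weight $h^{-2}$, and the sum of these weights diverges logarithmically.

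The passage from torsion to divisibility conditions on $d$ is due to the authors of \cite{bcp} and \cite{bc}. Our method of counting totients is that of Maier--Pomerance and Ford. In particular, normal primes, the simplex of Section 2, and the rescaling of that simplex come from their work. We need the count for restricted sets of primes, uniformly in the set, and we need to compare totients which have been multiplied by different class numbers. We therefore give the counting arguments in full.

\subsection*{Notation}
\begin{itemize}
\item $K$ is an imaginary quadratic field with ring of integers $\Ok$, discriminant $d_K$, class number $h_K$, and quadratic character $\chi_K$. The set of rational primes which are not inert in $K$ is $P_K$.
\item For a nonzero ideal $\mathfrak a$ of $\Ok$, we put $\mathcal N(\mathfrak a)=\#(\Ok/\mathfrak a)$ and $\varphi_K(\mathfrak a)=\#(\Ok/\mathfrak a)^\times$.
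\item The letters $p$ and $q$ denote primes. If $P$ is a set of primes, $\langle P\rangle$ is the set of squarefree positive integers with all prime factors in $P$.
\item The \emph{level} $\ell(y)$ of a real number $y\ge1$ is the least integer $u\ge1$ with $y\le\exp(e^u)$.
\item Throughout, $\alpha\ge1$ is fixed. Implied constants may depend on $\alpha$, and any other dependence is indicated.
\end{itemize}

\section{Background on CM Torsion and Totients}

We use the theory of complex multiplication only through the following statement.

\begin{prop}\label{prop:cm}
Let $K$ be an imaginary quadratic field.
\begin{enumerate}
\item If $E/F$ has CM by an order in $K$ and $[F:\mathbb Q]=d$, there is an ideal $\mathfrak a$ of $\Ok$ with $\#E(F)_{\mathrm{tors}}\le\mathcal N(\mathfrak a)$ and $h_K\varphi_K(\mathfrak a)\mid 12d$.
\item If $n\in\langle P_K\rangle$, some elliptic curve with CM by $\Ok$ over a number field of degree $2h_K\varphi(n)$ has a rational point of order $n$.
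\end{enumerate}
\end{prop}

\begin{proof}
(1) By the Isogeny Torsion Theorem of Bourdon and Clark \cite{bc}, there is a curve $E'/FK$ with CM by $\Ok$ such that $\#E(FK)_{\mathrm{tors}}$ divides $\#E'(FK)_{\mathrm{tors}}$. The group $E'(FK)_{\mathrm{tors}}$ is a finite $\Ok$-submodule of $E'(\mathbb C)$, so it equals $E'[\mathfrak a]$ for some $\mathfrak a$ and has order $\mathcal N(\mathfrak a)$. The ray class field of $K$ modulo $\mathfrak a$ is generated over $K$ by $j(E')$ and the values of a Weber function on $E'[\mathfrak a]$, and hence lies in $FK$. Its degree over $K$ is $h_K\varphi_K(\mathfrak a)/w$ for a divisor $w$ of $\#\Ok^\times$. (See \cite[\S2]{bc} for these facts.) Since $w\mid12$ and $[FK:K]\mid d$, the claim follows.

(2) Take a curve $E$ with CM by $\Ok$ over the Hilbert class field $H$, and an ideal $\mathfrak n$ of norm $n$. The group $E[\mathfrak n]$ is cyclic of order $n$ and Galois stable, so $[H(E[\mathfrak n]):H]$ divides $\varphi(n)$. Now enlarge this field to the required degree.
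\end{proof}

We turn to totients. References to \cite{ford} follow the numbering of the revised version.

\begin{thm2}[Ford]
Put $C=1/(2\log(1/\rho))$ and
\[
D=2C\Big(1+\log\sum_{j\ge1}ja_j\rho^{j-1}-\log(2C)\Big)-\frac32 .
\]
Then
\[
V(x)\asymp\frac{x}{\log x}\exp\big\{C(\log_3x-\log_4x)^2+D\log_3x-(D+\tfrac12-2C)\log_4x\big\}.
\]
\end{thm2}

\begin{proof}
See \cite[Theorem 1]{ford}.
\end{proof}

We will sort primes by level. By Mertens' theorem, the sums of $1/p$ and of $1/(p-1)$ over the primes of level $u$ are both $1+O(e^{-u})$.

Counting prime factors with multiplicity, Ford calls $q$ \emph{$S$-normal} if two conditions hold. First, $q-1$ has at most $2\log_2S$ prime factors up to $S$. Second, whenever $S\le U<U'\le q-1$, the number of prime factors of $q-1$ in $(U,U']$ differs from $\log_2U'-\log_2U$ by less than $\sqrt{\log_2S\log_2U'}$. By \cite[Lemma 2.6]{ford}, the number of primes up to $y$ which are not $S$-normal is $O\big(y\,\ell(y)^5(\log y)^{-1}(\log S)^{-1/6}\big)$. We say that $q$ is \emph{normal} if it is $S$-normal with $\log_2S=\sqrt{\ell(q)}$.

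\begin{prop}\label{prop:normal}
Let $\tau\ge1$.
\begin{enumerate}
\item For $y\ge2$, the number of non-normal primes $q\le y$ of level at least $\tau$ is $O(e^{-\sqrt\tau/7}\,y/\log y)$.
\item If $q>2$ is normal of level $\tau$, the largest prime factor of $q-1$ has level $\tau-O(\tau^{3/4})$. Moreover, if $\gamma_1\ge\dots\ge\gamma_\tau\ge0$, then
\[
\sum_{p\mid q-1}\ord_p(q-1)\,\gamma_{\ell(p)}=\sum_{u\le\tau}\gamma_u+O(\gamma_1\tau^{3/4}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Ford's estimate to each level separately and sum. In (2), the definition shows that for each $u\le\tau$ the number of prime factors of $q-1$ of level at most $u$ is $u+O(\tau^{3/4})$. This gives the first claim, and the second follows by partial summation.
\end{proof}

\begin{prop}\label{prop:sieve}
Let $\epsilon\in\{1,2\}$, and let $B_1,\dots,B_\epsilon\le y^2$ be distinct positive integers. Let $Q$ be the set of primes $p$ for which every $B_ip+1$ is prime. For $z\ge2$,
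\[
\#\{p\in Q:p\le z\}\ll\frac{\ell(y)^3z}{(\log z)^{1+\epsilon}},\qquad
\sum_{p\in Q,\ p\ge z}\frac1p\ll\frac{\ell(y)^3}{(\log z)^{\epsilon}}.
\]
\end{prop}

\begin{proof}
The first bound is the standard upper bound sieve; see \cite[Lemma 2.5]{ford}. The second follows by partial summation.
\end{proof}

Finally we recall Ford's simplex, in a form suited to our purposes. We have $1/3<a_1<a_2<\cdots$ and $a_1+a_2>1.29$. Define $g_0=1,g_1,g_2,\dots$ by
\[
\sum_{j\ge0}g_jz^j=\Big(1-\sum_{j\ge1}a_jz^j\Big)^{-1}.
\]
The numbers $a_j\rho^j$ are positive and form a probability distribution with finite mean, so the renewal theorem gives $g_j\asymp\rho^{-j}$. For real vectors indexed by $0\le i\le k$, the two substitutions
\begin{equation}\label{eq:inverse}
s_i=\eta_i-\sum_{j=1}^{k-i}a_j\eta_{i+j},\qquad \eta_i=\sum_{j=0}^{k-i}g_js_{i+j}
\end{equation}
are inverse to each other, and $(\eta_1,\dots,\eta_k)\mapsto(s_1,\dots,s_k)$ preserves volume. The simplex in $\mathbb R^k$ defined by $s_1,\dots,s_k\ge0$ and $\sum_{i=1}^kg_is_i\le t$ has volume
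\[
Z_k(t)=\frac{t^k}{k!\,g_1\cdots g_k},\qquad Z_0(t)=1.
\]

For large $t$, let $L=L(t)$ be the least $k$ with $kg_k\ge4t$. Then $Lg_L\asymp t$, so $L\asymp\log t$ and $\rho^L\asymp(\log t)/t$. Thus
\begin{equation}\label{eq:2L}
2^{-L}\asymp\Big(\frac{\log t}{t}\Big)^{\theta}.
\end{equation}
For $1\le k\le L$ we have $Z_{k-1}(t)/Z_k(t)=kg_k/t\asymp(k/L)\rho^{L-k}$. It follows that, for $1/4\le\delta\le1$ and fixed $N\ge0$,
\begin{equation}\label{eq:Z}
kg_k\ll t,\qquad \sum_{i<k}\delta^iZ_i(t)\ll\rho^{L-k}\delta^kZ_k(t),\qquad Z_{L-N}(t)\asymp_NZ_L(t).
\end{equation}

\section{Proof of Main Result}

Given a squarefree integer $n>1$, we always write $n=q_0q_1\cdots q_r$ with $q_0>\dots>q_r$. We put $t_i=\ell(q_i)$ and call $n_i=q_i\cdots q_r$ a \emph{tail} of $n$, for $0\le i\le r$. For $i>r$ we set $t_i=0$ and $n_i=1$. Let $\nu_u(n)$ be the number of prime factors of $n$ of level at least $u$. With $0\log0=0$, the definition of $a_j$ gives
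\begin{equation}\label{eq:E}
\EE(n):=\sum_{j\ge1}a_jt_j-t_0=\sum_{u\ge1}\big(\nu_u(n)\log\nu_u(n)-\nu_u(n)\big).
\end{equation}
Our first two lemmas say, roughly, that integers with $\EE(n)>0$ produce few totients, while those with $\EE(n)<0$ seldom produce the same totient.

Fix a sufficiently large absolute constant $u_0$. Suppose primes $q_0>\dots>q_k$ have levels $t_i\ge u_0$, and that $a_1t_{i+1}+a_2t_{i+2}\le t_i+t_i^{9/10}$ for $i\le k-2$. Since $a_1+a_2>1.29$, we obtain in turn
\begin{equation}\label{eq:decay}
t_{i+2}\le\tfrac45t_i,\qquad k-i\le9\log t_i+1\le(\log t_i)^2,\qquad\prod_{i\le k}\frac{q_i}{q_i-1}\le2.
\end{equation}
In particular, no level occurs more than twice.

Call a squarefree integer $n>1$ \emph{good} if $t_0\ge u_0$, $n\le q_0^3$, and
\begin{equation}\label{eq:good}
\sum_{1\le j\le(\log t_0)^2}a_jt_j\le t_0+t_0^{9/10}.
\end{equation}
All other squarefree integers, including $1$, are \emph{bad}. If $n$ is good and $\varphi(n)\le y$, then $\varphi(n_1)\le q_0^2$ forces $\varphi(n_1)\le(2y)^{2/3}$. Hence, once $\varphi(n_1)$ is given, the number of choices for $q_0$ is
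\begin{equation}\label{eq:top}
\ll\frac{y}{\varphi(n_1)\log(2y)}.
\end{equation}

\begin{lem}\label{lem:bad}
Let $\mathcal B$ be the set of values $\varphi(n)$ with $n$ bad. If $y\ge2$ and $t=\ell(y)$, then
\[
\#\{v\in\mathcal B:v\le y\}\ll\frac{y}{\log y}\exp(-t^{1/3}).
\]
Consequently $\sum_{v\in\mathcal B}\ell(v)^\alpha/v$ converges.
\end{lem}

\begin{proof}
We may assume that $y$ is large, and we may discard the $v$ which are at most $\sqrt y$ or divisible by $2^{10t-1}$. We also discard those of the form $(q-1)v'$, where $v'$ is a totient and $q$ is a non-normal prime of level at least $t^{3/4}$. Treating the cases $v'\le\sqrt y$ and $q-1\le\sqrt y$ separately, we see from Proposition \ref{prop:normal}(1) and Theorem 2 that their number is
\[
\ll\frac{y}{\log y}\exp\big(-t^{3/8}/7+O((\log t)^2)\big).
\]

Let $v=\varphi(n)$ be one of the remaining values, with $n$ bad. Then $n$ has fewer than $10t$ prime factors, so $y^{1/(20t)}\le q_0\le y+1$ and $t_0=t+O(\log t)$. If \eqref{eq:good} held, we would have $t_2\le\frac45t_0$ and $\log n_2\le10te^{4t_0/5}\le\log q_0$, and $n$ would be good. Thus \eqref{eq:good} fails. In other words, the product $m$ of the $q_j$ with $j\le(\log t_0)^2$ satisfies $\EE(m)>t_0^{9/10}$.

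There are $\exp(O((\log t)^3))$ possibilities for the sequence $\nu_u=\nu_u(m)$. Fix one, and define a completely multiplicative function $\psi\ge1$ by $\psi(p)=\nu_{\ell(p)}$ if $\sqrt t<\ell(p)\le t_0$, and $\psi(p)=1$ otherwise. For each $q\mid m$,
\[
\log\psi(q-1)\ge\sum_{u\le\ell(q)}\log\nu_u-O(t^{3/4}\log t).
\]
This is trivial if $\ell(q)<t^{3/4}$. Otherwise $q$ is normal, and we apply Proposition \ref{prop:normal}(2) to the sequence $\log\nu_u$ and to its truncation at $\sqrt t$, and subtract. Summing over $q$ gives
\[
\log\psi(v)\ge\sum_u\nu_u\log\nu_u-O(t^{4/5}).
\]
On the other hand, the convolution of $\psi$ with the M\"obius function is nonnegative, so
\[
\sum_{w\le y}\psi(w)\le y\prod_p\frac{1-1/p}{1-\psi(p)/p}\ll y\exp\Big(\sum_{u\le t_0}(\nu_u-1)\Big).
\]
By \eqref{eq:E}, the number of $v$ attached to our sequence is at most
\[
y\exp\big(-t_0-\EE(m)+O(t^{4/5})\big)\le y\exp\big(-t-\tfrac12t^{9/10}\big).
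\]
Summing over the sequences proves the bound, and the last assertion follows by partial summation.
\end{proof}

Call a squarefree integer $n>1$ \emph{sparse} if $t_r\ge u_0$ and $\EE(n_i)\le-t_i^{9/10}$ for $0\le i\le r$. Then \eqref{eq:decay} holds with $k=r$. It gives $n\le2\varphi(n)$ and $\log n_2\le(\log t_0)^2e^{4t_0/5}\le\log q_0$, so sparse integers are good. Since the $a_j$ are positive and increasing, every divisor of a sparse integer, other than $1$, is sparse.

A sparse integer is \emph{tame} if all of its prime factors are normal. A sparse integer $n$ is \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(a)] $q_0$ is not normal;
\item[(b)] $n$ is tame, and $h\varphi(n)=h'\varphi(n')$ for some positive integers $h,h'\le\exp(t_0^{3/4})$ and some tame $n'$ whose largest prime factor is not $q_0$.
\end{enumerate}
The multipliers $h$ and $h'$ will eventually be class numbers.

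\begin{lem}\label{lem:exc}
If $y\ge2$ and $t=\ell(y)$, the number of exceptional $n$ with $\varphi(n)\le y$ is
\[
\ll\frac{y}{\log y}\exp(-t^{1/3}).
\]
Consequently the sum of $1/\varphi(n)$ over all exceptional $n$ converges.
\end{lem}

\begin{proof}
We may assume that $y$ is large and $\varphi(n)>\sqrt y$. Then $q_0>y^{1/6}$ and $t_0=t+O(1)$. A sparse integer $f\le2y$ has $O(\log t)$ prime factors, so
\begin{equation}\label{eq:recip}
1+\sum_{f\le2y,\ f\text{ sparse}}\frac1{\varphi(f)}\le\exp\big(O((\log t)^2)\big).
\end{equation}
In case (a), Proposition \ref{prop:normal}(1) leaves $O\big(e^{-\sqrt t/7}y/(\varphi(n_1)\log y)\big)$ choices of $q_0$ for each $n_1$, and \eqref{eq:recip} gives the required bound.

In case (b), put $H=\exp((t+1)^{3/4})$, $f=\gcd(n,n')$, $m=n/f$ and $m'=n'/f$. Then $h\varphi(m)=h'\varphi(m')$ with $h,h'\le H$. The largest prime factor of $nn'$ exceeds $y^{1/6}$ and divides $mm'$. Since $H=y^{o(1)}$, both $\varphi(m)$ and $\varphi(m')$ lie in $[y^{1/7},y^2]$. Thus $m$ and $m'$ are coprime tame integers with $O(\log t)$ prime factors, and the largest prime factor of each has level $t+O(1)$. By \eqref{eq:recip}, it suffices to show that for every $y'>0$, the number of such pairs $(m,m')$ with $\varphi(m)\le y'$ is
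\begin{equation}\label{eq:pairs}
\ll y'\exp\big(-t-\tfrac12t^{9/10}\big).
\end{equation}

Changing notation, let $q_i$ and $q_j'$ be the prime factors of $m$ and $m'$. Taking a common refinement of the two factorizations $h\prod(q_i-1)=h'\prod(q_j'-1)$, we obtain a matrix $(c_{ij})$ of positive integers with
\[
q_i-1=f_i\prod_jc_{ij},\qquad q_j'-1=f_j'\prod_ic_{ij},\qquad 1\le f_i,f_j'\le H.
\]
By a \emph{line} we mean a row or a column. Each line belongs to one of the primes $q_i,q_j'$, and the level of the line is the level of that prime. A line is \emph{long} if its level exceeds $t^{4/5}$. If a long line belongs to $q$, then by Proposition \ref{prop:normal}(2) the largest prime factor of $q-1$ has level $\ell(q)-O(t^{3/4})$. This factor exceeds $H$, so it divides an entry of the line.

List the prime factors of all the entries, with multiplicity, in non-increasing order, keeping track of the cell to which each belongs. Let every long line \emph{mark} the first member of the list which lies in it. Let $p_1\ge\dots\ge p_b$ be the marked members, in the order of the list, and let $\epsilon_l\in\{1,2\}$ be the number of lines marking $p_l$. Deleting the marked members leaves a matrix $(c_{ij}^*)$. Let $W$ be the product of its entries.

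The \emph{type} of the pair consists of the size of the matrix, the levels of its lines, the numbers $f_i$ and $f_j'$, and, for each $l$, the cell of $p_l$ and the lines marking it. There are $\exp(O(t^{3/4}\log t))$ types. Fix one, and write $\nu_u=\nu_u(m)$ and $\nu_u'=\nu_u(m')$. The pair $(m,m')$ is now determined by $(c_{ij}^*)$ and $p_1,\dots,p_b$.

We first fix $(c_{ij}^*)$ and count the $p_l$. A line marking $p_l$ contains none of $p_1,\dots,p_{l-1}$. Its prime is therefore $Bp_l+1$, where $B\le y^2$ is determined by $p_{l+1},\dots,p_b$. If $\epsilon_l=2$, the two values of $B$ are different, because $m$ and $m'$ are coprime. We have $\log p_l\ge\exp(\tau-O(t^{3/4}))$ whenever a line of level $\tau$ marks $p_l$. Since some line has level $t+O(1)$, we also have $\log p_1\ge\exp(t-O(t^{3/4}))$. Apply the first bound of Proposition \ref{prop:sieve} to $p_1\le y'/(Wp_2\cdots p_b)$, and then the second bound to $p_2,\dots,p_b$ in turn. The levels of all the lines add up to $\sum_u(\nu_u+\nu_u')$, and the lines which are not long contribute $O(t^{4/5}\log t)$ to this sum. Hence the number of choices for $p_1,\dots,p_b$ is at most
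\begin{equation}\label{eq:marked}
\frac{y'}{W}\exp\Big(-t-\sum_u(\nu_u+\nu_u')+O(t^{4/5}\log t)\Big).
\end{equation}

It remains to sum $1/W$. A prime $p$ of level $u$ can divide $c_{ij}^*$ only if row $i$ and column $j$ have level at least $u$, which leaves $\nu_u\nu_u'$ cells. When this number is nonzero, put $\psi(p)=\sqrt{\nu_u\nu_u'}$, and extend $\psi$ completely multiplicatively. Since $W$ divides both $\varphi(m)$ and $\varphi(m')$, Proposition \ref{prop:normal}(2) gives
\[
\log\psi(W)\le\frac12\sum_u(\nu_u\log\nu_u+\nu_u'\log\nu_u')+O(t^{4/5}).
\]
Also, since $\sqrt{\nu_u\nu_u'}\le(\nu_u+\nu_u')/2$,
\[
\sum_{(c_{ij}^*)}\frac1{W\psi(W)}\le\prod_p\Big(1-\frac1{p\psi(p)}\Big)^{-\psi(p)^2}
\le\exp\Big(\frac12\sum_u(\nu_u+\nu_u')+O(\log t)\Big),
\]
where the product is over the primes at which $\psi$ is defined. Combining these bounds with \eqref{eq:marked} and \eqref{eq:E}, we find that the number of pairs of the given type is at most
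\[
y'\exp\Big(-t+\tfrac12\EE(m)+\tfrac12\EE(m')+O(t^{4/5}\log t)\Big).
\]
Here $\EE(m)$ and $\EE(m')$ depend only on the type, and both are at most $-t^{9/10}+O(1)$. Summing over the types gives \eqref{eq:pairs}.
\end{proof}

From now on $x$ is large, $t=\ell(12x)$, $L=L(t)$, and $Z_k=Z_k(t)$. Let $\delta\in\{1,\frac12,\frac14\}$ and $M\ge2$. We say that a set of primes $P$ is \emph{$(\delta,M)$-regular} if
\[
\sigma_u(P):=\sum_{q\in P,\ \ell(q)=u}\frac1{q-1}\quad\text{satisfies}\quad
\Big|\frac{\sigma_u(P)}\delta-1\Big|\le\frac1{u^2}\quad\text{for all }u>M.
\]
The set of all primes is $(1,M)$-regular for an absolute constant $M$. A \emph{chain} of length $k$ in $P$ is a sequence $q_1>\dots>q_k$ in $P$ whose levels $t_i$ are at least $u_0$ and satisfy, with $t_0=t+1$,
\[
\sum_{j=1}^{k-i}a_jt_{i+j}\le t_i+t_i^{9/10}\qquad(0\le i<k).
\]
When $k$ is understood we write $\kappa_i=k-i+1$. By considering separately $z\ge\kappa_i^{30}$ and $z<\kappa_i^{30}$, and by using $g_j\asymp\rho^{-j}$, we see that
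\begin{equation}\label{eq:kappa}
z^{9/10}\le\kappa_i^{-3}z+\kappa_i^{27}\quad(z\ge0),\qquad\sum_{i=0}^kg_i\kappa_i^{27}\ll g_k.
\end{equation}

\begin{lem}\label{lem:chain}
There is an absolute constant $A$ such that, if $P$ is $(\delta,M)$-regular and $0\le k\le L$, then
\[
\sum\frac1{(q_1-1)\cdots(q_k-1)}\ll M^A\delta^kZ_k,
\]
where the sum is over the chains of length $k$ in $P$. For $k=L$, the bound still holds if each term is multiplied by $\log q_L$.
\end{lem}

\begin{proof}
We may assume $k\ge1$. By \eqref{eq:decay}, a chain has $O(\log M)$ members of level at most $M$, and no level occurs more than twice. The chains with given levels therefore contribute at most $\prod_i\sigma_{t_i}(P)\ll M^A\delta^k$, and it suffices to count the vectors $(t_1,\dots,t_k)$.

Their number is the volume of the union of the cubes $\prod_i(t_i-1,t_i]$. Let $(\xi_1,\dots,\xi_k)$ lie in this union, and put $\xi_0=t$. By \eqref{eq:kappa},
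\[
\sum_{j=1}^{k-i}a_j\xi_{i+j}\le(1+\kappa_i^{-3})\xi_i+3\kappa_i^{27}\qquad(0\le i\le k).
\]
Write $\xi_i=\pi_i\eta_i$, where $\pi_i=\prod_{j<i}(1+\kappa_j^{-3})$. Then $\pi_k\le2$, and the Jacobian $\pi_1\cdots\pi_k$ is at most $\exp(\sum_j\kappa_j^{-2})\ll1$. Since the $\pi_i$ increase and the $\xi_i$ are positive,
\[
s_i:=\eta_i-\sum_{j=1}^{k-i}a_j\eta_{i+j}+3\kappa_i^{27}\ge0\qquad(0\le i\le k).
\]
By \eqref{eq:inverse} we have $\sum_{i=0}^kg_is_i=t'$, where $t'=t+3\sum_ig_i\kappa_i^{27}$. By \eqref{eq:kappa} and \eqref{eq:Z}, $t'=t(1+O(1/k))$. So the volume is $\ll Z_k(t')\ll Z_k$.

Now let $k=L$. We have $\log q_L\le e^{\xi_L+1}\ll e^{2s_L}$. The slice of the simplex on which $s_L=s$ has volume
\[
Z_{L-1}(t'-g_Ls)\le Z_{L-1}(t')\exp\big(-(L-1)g_Ls/t'\big)\ll Z_Le^{-3s},
\]
because $Lg_L\ge4t$ and $t$ is large. Integrating against $e^{2s}$ completes the proof.
\end{proof}

We can now bound the number of totients coming from a regular set of primes. Since torsion is measured by $n$ and degree by $\varphi(n)$, we include a weight. Put
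\[
W_P(y)=\sum_{v\in\varphi(\langle P\rangle),\ v\le y}\max\big\{(n/v)^\alpha:n\in\langle P\rangle,\ \varphi(n)=v\big\}.
\]

\begin{prop}\label{prop:upper}
If $P$ is $(\delta,M)$-regular and $1\le y\le12x$, then
\[
W_P(y)\ll M^A\delta^LZ_L\,\frac{y}{\log(2y)}.
\]
\end{prop}

\begin{proof}
For each $v$ choose an $n$ attaining the maximum. We use the standard bound $m/\varphi(m)\ll\ell(\varphi(m))$. By Lemma \ref{lem:bad}, the bad $n$ contribute $O(y/\log(2y))$. This is acceptable, as $1=Z_0\ll\delta^LZ_L$ by \eqref{eq:Z}.

For the other $n$, let $k\le L$ be maximal such that $n_0,\dots,n_k$ are all good. Then \eqref{eq:decay} applies to $q_0,\dots,q_k$, so the inequality \eqref{eq:good} for $n_i$ includes every term with $j\le k-i$. Since $\ell(q_0)\le t+1$, the primes $q_1,\dots,q_k$ form a chain. Put $v'=\varphi(n_{k+1})$. Then $v$ is determined by $q_0,\dots,q_k$ and $v'$, and $n/v\le2n_{k+1}/v'$. We count the choices for $q_0$ by \eqref{eq:top}.

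If $k<L$, then $v'\in\mathcal B$, and the sum of $\ell(v')^\alpha/v'$ is bounded by Lemma \ref{lem:bad}. If $k=L$, we sum over all possible $n_{L+1}$ instead, and obtain at most
\[
\prod_{p<q_L}\Big(1+\frac{p^\alpha}{(p-1)^{\alpha+1}}\Big)\ll\log q_L.
\]
In either case Lemma \ref{lem:chain} bounds the contribution of $k$ by $O(M^A\delta^kZ_k\,y/\log(2y))$. Now sum over $k$ using \eqref{eq:Z}.
\end{proof}

For the matching lower bound, let $\Sc_k(P,y)$ be the set of sparse $n\in\langle P\rangle$ which have exactly $k+1$ prime factors, have no exceptional tail, and satisfy $y/2<\varphi(n)\le y$.

\begin{prop}\label{prop:lower}
For each $M\ge2$ there is an integer $N\ge0$ such that the following holds when $x$ is large in terms of $M$. Let $P$ be $(\delta,M)$-regular, and suppose that
\begin{equation}\label{eq:pnt}
\#\{q\in P:z/2<q-1\le z\}\ge\frac z{10\log z}\qquad\text{for all }z\ge x^{1/3}.
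\end{equation}
Then for $\sqrt x\le y\le x$ we have
\[
\#\Sc_{L-N}(P,y)\gg_M\delta^LZ_L\,\frac y{\log x}.
\]
\end{prop}

\begin{proof}
Put $k=L-N$. We choose $N$ at the end, and until then no implied constant depends on it. Let $c$ be a large constant depending only on $M$, and put $t'=t-c\sum_ig_i\kappa_i^{27}$. As before, $t'=t(1-O(c/k))$, so $Z_k(t')\gg_MZ_k$.

Choose an absolute constant $\beta>0$ with $a_1g_ig_j\ge\beta g_{i+j}$ for all $i,j$. Consider the vectors $(w_0,\dots,w_k)$ with nonnegative entries and sum $t'$ for which
\begin{equation}\label{eq:order}
w_i\le\beta(w_{i+1}+\dots+w_k)\qquad(1\le i\le k-1).
\end{equation}
For a uniformly distributed point of a simplex, the ratios $w_i/(w_i+\dots+w_k)$ are independent, with distribution functions $1-(1-z)^{k-i}$. Hence \eqref{eq:order} holds on a proportion $\prod_{j=1}^{k-1}(1-(1+\beta)^{-j})\gg1$ of the simplex.

Put $s_i=w_i/g_i+c\kappa_i^{27}$, and define $\eta_i$ by \eqref{eq:inverse}, so that $\eta_0=t$. For $1\le i\le k-1$, the choice of $\beta$ and \eqref{eq:order} give $a_1\eta_i\ge w_i/g_i$. Since the $a_j$ increase,
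\[
\eta_{i-1}-\eta_i\ge s_{i-1}-s_i+a_1\eta_i\ge c.
\]
We also have $\eta_{k-1}-\eta_k/3\ge c$ and $\eta_k\ge c$. Now put $\xi_i=\pi_i\eta_i$, where
\[
\pi_i=\prod_{j<i}(1-\kappa_j^{-3})\quad(i<k),\qquad\pi_k=\pi_{k-1}/3.
\]
The $\pi_i$ decrease, $\pi_k\ge1/4$, and $\pi_1\cdots\pi_k\gg1$. Thus the points $(\xi_1,\dots,\xi_k)$ fill a region of volume $\gg_MZ_k$. They satisfy $\xi_k\ge c/4$ and, for $0\le i<k$,
\[
\xi_i-\xi_{i+1}\ge\frac c4,\qquad
\sum_{j=1}^{k-i}a_j\xi_{i+j}\le\pi_{i+1}(\eta_i-s_i)\le(1-\kappa_i^{-3})\xi_i-\frac c4\kappa_i^{27}.
\]

Setting $t_i=\lceil\xi_i\rceil$, we obtain $\gg_MZ_k$ integer vectors $(t_1,\dots,t_k)$. For $c$ large, their entries decrease strictly, exceed $M$ and $u_0$, and are at most $t+1-c/4$. Since $\sum_{j\le k-i}a_j\le\kappa_i^2$, it follows from \eqref{eq:kappa} that, for $c$ large and any $t_0\in[t-3,t]$,
\[
\sum_{j=1}^{k-i}a_jt_{i+j}\le t_i-t_i^{9/10}\qquad(0\le i\le k).
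\]
Choose primes $q_i\in P$ of level $t_i$ for $1\le i\le k$, and let $n_1$ be their product. For $c$ large, $\log n_1\le2e^{t_1}\le\frac16\log x$. By \eqref{eq:pnt} there are $\gg y/(\varphi(n_1)\log x)$ primes $q_0\in P$ with $y/2<(q_0-1)\varphi(n_1)\le y$. Each of them exceeds $q_1$ and has level in $[t-3,t]$, so $q_0n_1$ is sparse. Moreover
\[
\prod_{i=1}^k\sigma_{t_i}(P)\ge\delta^k\prod_{u\ge2}(1-u^{-2})=\delta^k/2.
\]
We have therefore constructed $\gg_M\delta^kZ_k\,y/\log x$ sparse integers $n$.

It remains to discard those with an exceptional tail $n_i$. For $i=0$, Lemma \ref{lem:exc} bounds their number by $O(y/\log x)$. For $1\le i\le k$, the primes $q_1,\dots,q_{i-1}$ form a chain, and \eqref{eq:top} with Lemmas \ref{lem:exc} and \ref{lem:chain} gives the bound $O_M(\delta^{i-1}Z_{i-1}\,y/\log x)$. By \eqref{eq:Z}, we discard $O_M(\rho^N\delta^kZ_k\,y/\log x)$ integers in all. If $N$ is large in terms of $M$, at least half of the integers remain. Finally, $\delta^kZ_k\asymp_N\delta^LZ_L$.
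\end{proof}

Every member of $\Sc_k(P,y)$ is tame, since each of its prime factors is the largest prime factor of a tail. Suppose that $n\in\Sc_k(P,y)$ and $n'\in\Sc_k(P',y')$ are distinct and that $h\varphi(n)=h'\varphi(n')$. Let $i$ be the first index at which their prime factors differ. Then $h\varphi(n_i)=h'\varphi(n_i')$, and since $n_i$ is not exceptional,
\begin{equation}\label{eq:separate}
\max\{h,h'\}>\exp(t_i^{3/4}).
\end{equation}
Taking $h=h'=1$ shows that $\varphi$ is injective on $\Sc_k(P,y)$.

In particular, Proposition \ref{prop:lower} for the set of all primes gives $V(x)\gg Z_L\,x/\log x$. For the reverse inequality, write each integer as a squarefull number $b$ times a coprime squarefree number, and sum Proposition \ref{prop:upper} over $b$ using
\begin{equation}\label{eq:logs}
\frac1{\log(2y)}\ll\frac{(z/y)^{1/10}}{\log(2z)}\qquad(1\le y\le z).
\end{equation}
This recovers Ford's description of $V(x)$ by the volume of the simplex. With \eqref{eq:2L}, we obtain
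\begin{equation}\label{eq:Phi}
V(x)\asymp Z_L\,\frac x{\log x},\qquad\Phi(x)\asymp2^{-L}Z_L\,\frac x{\log x}.
\end{equation}

To apply these estimates to varying CM fields, we must know how regular $P_K$ is. Put
\[
R_u(K)=\Big|\sum_{\ell(p)=u}\frac{\chi_K(p)}p\Big|+\sum_{\ell(p)=u,\ p\mid d_K}\frac1p.
\]
Fix a large absolute constant $M_0$, and let $M_K$ be the least integer $M\ge M_0$ such that $R_u(K)\le1/(2u^2)$ for all $u>M$. It exists by the prime number theorem for arithmetic progressions. Since $|2\sigma_u(P_K)-1|\le R_u(K)+O(e^{-u})$, the set $P_K$ is $(\frac12,M_K)$-regular. Also $\log L(1,\chi_K)=\sum_p\chi_K(p)/p+O(1)=O(M_K)$, so the class number formula gives
\begin{equation}\label{eq:h}
h_K=|d_K|^{1/2}e^{O(M_K)}.
\end{equation}
The next lemma is proved by a standard large sieve argument, of the kind used to study the moments of $L(1,\chi)$; compare \cite{gs}.

\begin{lem}\label{lem:disc}
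For each fixed $B\ge1$ and all $X\ge3$, we have $\sum_{|d_K|\le X}e^{BM_K}\ll_BX$.
\end{lem}

\begin{proof}
We may assume that $X$ is large. Let $N_u$ be the number of $K$ with $|d_K|\le X$ and $R_u(K)>1/(2u^2)$. It suffices to show that $\sum_{u\ge2}e^{Bu}N_u\ll_BX$. Put $y_u=\exp(e^u)$, so that the primes of level $u$ are those in $(y_{u-1},y_u]$.

Suppose first that $y_u\le X^{1/10}$. Expanding the square, and using the fact that a nonprincipal character sums to zero over a period, we get
\[
\sum_{m\le X}\Big|\sum_{\ell(p)=u}\Big(\frac{-m}p\Big)\frac1p\Big|^2\ll\frac X{y_{u-1}}+y_u^2\ll\frac X{y_{u-1}}.
\]
The second term of $R_u(K)$, summed over $K$, is also $O(X/y_{u-1})$. Hence $N_u\ll u^4X/y_{u-1}$, and these $u$ contribute $O_B(X)$.

For the other $u$ we have $y_{u-1}>X^{1/28}$, so the second term of $R_u(K)$ is at most $28/y_{u-1}\le1/(4u^2)$. Write
\[
\Big(\sum_{\ell(p)=u}\frac{\chi_K(p)}p\Big)^{56}=\sum_{X^2<m\le y_u^{56}}c_m\chi_K(m),\qquad0\le c_m\ll\frac1m.
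\]
For $z\ge X^2$, the large sieve for primitive characters gives
\[
\sum_{|d_K|\le X}\Big|\sum_{z<m\le2z}c_m\chi_K(m)\Big|^2\ll(z+X^2)\sum_{z<m\le2z}c_m^2\ll1.
\]
There are $O(e^u)$ dyadic blocks, so Cauchy's inequality yields $N_u\ll u^{224}e^{2u}\ll e^{3u}$. Thus the $u$ with $e^{(B+3)u}\le X$ contribute $O(X)$. If $e^{(B+3)u}>X$, then $|d_K|\le(e\log y_{u-1})^{B+3}$. The Siegel--Walfisz theorem now bounds the first term of $R_u(K)$ by $O_B(e^{-u})$, and so $N_u=0$.
\end{proof}

We now have everything needed for the theorem.

\begin{thm1}
For all sufficiently large $x$, and uniformly for $3\le Y\le\infty$,
\[
\frac1x\sum_{d\le x}T_Y(d)\asymp\Phi(x)\min\{\log Y,\ \log_3x\}.
\]
In particular, the mean of $\TCM(d)$ over $d\le x$ has order $\Phi(x)\log_3x$. For each fixed real number $\alpha>1$,
\[
\sum_{d\le x}\TCM(d)^{\alpha}\asymp_\alpha x^{\alpha}\Phi(x).
\]
\end{thm1}

\begin{proof}
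We estimate $\sum_{d\le x}T_Y(d)^\alpha$ for $\alpha\ge1$, beginning with the upper bound. For each $d\le x$, Proposition \ref{prop:cm}(1) provides a field $K$ with $|d_K|\le Y$ and an ideal $\mathfrak a$ such that $T_Y(d)\le\mathcal N(\mathfrak a)$ and $h_K\varphi_K(\mathfrak a)\mid12d$. Write $\mathcal N(\mathfrak a)=bn$, where $b$ is squarefull, $n$ is squarefree, and $\gcd(b,n)=1$. Then $n\in\langle P_K\rangle$ and $\varphi_K(\mathfrak a)=b^*\varphi(n)$. Here $b^*/b$ is a product over $p\mid b$ of factors equal to $1-p^{-1}$, $(1-p^{-1})^2$ or $1-p^{-2}$. For a given $b$ there are $b^{o(1)}$ possible values of $b^*$, even as $K$ varies, and each is $b^{1+o(1)}$. Hence
\begin{equation}\label{eq:conv}
\sum_{j\ge1}\ \sum_{b,\,b^*}\frac{b^\alpha}{(jb^*)^{\alpha+9/10}}<\infty.
\end{equation}

Write $12d=jhb^*v$ with $h=h_K$ and $v=\varphi(n)$, and put $y=12x/(jhb^*)$. Once $j,h,b,b^*$ are fixed, the degree $d$ is determined by $v\le y$, and $T_Y(d)\le by\cdot n/v$. These degrees therefore contribute at most $(by)^\alpha W_P(y)$, where $P$ is the set of all primes. If $K$ is fixed as well, we may take $P=P_K$.

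When $h>t^2$ we use the set of all primes. By Proposition \ref{prop:upper}, \eqref{eq:logs} with $z=12x$, \eqref{eq:Phi} and \eqref{eq:conv}, the total contribution is
\[
\ll x^\alpha V(x)\sum_{h>t^2}h^{-\alpha-9/10}\ll x^\alpha V(x)t^{-9/5}\ll x^\alpha\Phi(x),
\]
since $\theta<9/5$. When $h_K\le t^2$, Siegel's theorem gives $|d_K|\le t^5$. Here we fix $K$, take $P=P_K$, and use \eqref{eq:logs} with $z=12x/h_K$. By \eqref{eq:h}, the contribution of $K$ is
\[
\ll x^\alpha\Phi(x)\frac{M_K^A}{h_K^{\alpha+1}}\ll x^\alpha\Phi(x)\frac{e^{BM_K}}{|d_K|^{(\alpha+1)/2}}
\]
for some $B$ depending only on $\alpha$. By Lemma \ref{lem:disc}, the sum of the last fraction over $|d_K|\le\min\{Y,t^5\}$ is $O(\min\{\log Y,\log t\})$ if $\alpha=1$, and $O(1)$ if $\alpha>1$. As $\log t\sim\log_3x$, the upper bounds follow.

For the lower bound, recall that there are asymptotically $3X/\pi^2$ fields $K$ with $|d_K|\le X$. By Lemma \ref{lem:disc}, only $O(e^{-M}X)$ of them have $M_K>M$. We may thus fix an absolute constant $M\ge M_{\mathbb Q(\sqrt{-3})}$ such that, for every $X\ge3$, there are $\gg X$ fields with $|d_K|\le X$ and $M_K\le M$. Let $\mathcal K$ be the set of these fields for $X=\min\{Y,\sqrt t\}$. For $K\in\mathcal K$ we have $h_K\asymp|d_K|^{1/2}$ by \eqref{eq:h}, so $h_K\le t$. Partial summation gives
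\begin{equation}\label{eq:harm}
\sum_{K\in\mathcal K}h_K^{-2}\gg\min\{\log Y,\log t\}.
\end{equation}
By the Siegel--Walfisz theorem, $P_K$ satisfies \eqref{eq:pnt} for every $K\in\mathcal K$. With $N$ as in Proposition \ref{prop:lower}, the set $\Sc_K=\Sc_{L-N}(P_K,x/(2h_K))$ has $\gg\Phi(x)/h_K$ members. To each $n\in\Sc_K$ attach the degree $d=2h_K\varphi(n)\le x$. By Proposition \ref{prop:cm}(2),
\[
T_Y(d)\ge n>\frac x{4h_K}.
\]

The degrees attached to a single field are distinct, because $\varphi$ is injective on $\Sc_K$. Suppose that $n\in\Sc_K$ and $n'\in\Sc_{K'}$ give the same degree, where $K\ne K'$. Since $h_K,h_{K'}\le t$, it follows from \eqref{eq:separate} that every prime factor of $n$ of level greater than $(\log t)^2$ divides $n'$. Hence $n\in\langle Q\rangle$, where $Q$ consists of $P_K\cap P_{K'}$ together with all primes of level at most $(\log t)^2$. The characters $\chi_K$, $\chi_{K'}$ and $\chi_K\chi_{K'}$ are nonprincipal, with moduli at most $t$. By the Siegel--Walfisz theorem, $Q$ is $(\frac14,(\log t)^2)$-regular. Proposition \ref{prop:upper} now shows that the number of such $n$ is at most
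\[
W_Q\Big(\frac x{2h_K}\Big)\ll(\log t)^{2A}\,2^{-L}\,\frac{\Phi(x)}{h_K}.
\]
There are at most $\sqrt t$ choices for $K'$, and $\sqrt t\,(\log t)^{2A}2^{-L}\to0$ by \eqref{eq:2L}. So at least half of the members of each $\Sc_K$ give degrees which arise from no other field in $\mathcal K$. Therefore
\[
\sum_{d\le x}T_Y(d)^\alpha\gg x^\alpha\Phi(x)\sum_{K\in\mathcal K}h_K^{-\alpha-1}.
\]
For $\alpha=1$ we conclude by \eqref{eq:harm}. For $\alpha>1$ the term $K=\mathbb Q(\sqrt{-3})$ suffices.
\end{proof}

Corollary 1 follows on inserting Theorem 2. For Corollary 2, the case $\alpha=2$ shows that $O(\Phi(z))$ degrees $d\in(z/2,z]$ have $\TCM(d)>d$. By Theorem 2, $\Phi(z)/z\asymp\Phi(x)/x$ for $\sqrt x\le z\le x$, and a dyadic summation gives the upper bound. For the lower bound, take $K=\mathbb Q(\sqrt{-3})$ and use the curve $y^2=x^3+1$ in the proof of Proposition \ref{prop:cm}(2). This curve has the rational point $(2,3)$ of order $6$. Each $n\in\Sc_K$ is prime to $6$, so the degree $d=2\varphi(n)$ satisfies $\TCM(d)\ge6n>d$. There are $\gg\Phi(x)$ such degrees up to $x$.

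\section{Closing Remarks}

The estimates above also give an analogue of Ford's theorem for a fixed imaginary quadratic field.

\begin{cor}
The number of distinct values $\varphi_K(\mathfrak a)\le x$, as $\mathfrak a$ runs over the nonzero ideals of $\Ok$, is $\asymp_K\Phi(x)$.
\end{cor}

\begin{proof}
If $n\in\langle P_K\rangle$, then $\varphi(n)=\varphi_K(\mathfrak n)$ for an ideal $\mathfrak n$ of norm $n$. The lower bound thus follows from Proposition \ref{prop:lower} and the injectivity of $\varphi$ on $\Sc_k(P_K,x)$. For the upper bound, write $\varphi_K(\mathfrak a)=b^*\varphi(n)$ as in the proof of Theorem 1, and sum Proposition \ref{prop:upper} over $b$ and $b^*$ using \eqref{eq:logs}.
\end{proof}

We do not obtain an asymptotic formula for the mean of $\TCM(d)$. Our lower bound uses the fields with $|d_K|\le t^{1/2}$, while our upper bound allows all those with $|d_K|\le t^5$. In the larger range one expects the prime factors of a single integer $n$ to split in several of the fields, and two such fields give the same degree $2h_K\varphi(n)$ exactly when their class numbers agree. A leading constant would therefore seem to depend on how often class numbers of imaginary quadratic fields coincide.

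The sum over odd degrees is much smaller, as $\frac1x\sum_{d\le x,\,2\nmid d}\TCM(d)=x^{1/3+o(1)}$ by \cite[Theorem 1.2]{bcp}. The degrees we construct are all even, and our argument does not refine that estimate.

\end{document}
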